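\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title{A note on curvature and local minima of the volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Reisner, Sch\"utt and Werner proved that the volume product has no
local minimum at a convex body having a boundary point of positive generalized
Gau{\ss} curvature. We give a short, self-contained proof. Near such a point,
the distance from each of two boundary points to a supporting hyperplane at the
other is almost the same. Polarity only interchanges these two distances, so
neither the curvature of the polar body nor the asymptotic volume of a cap has
to be computed.
\end{abstract}

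\section{Introduction}

Throughout, $n\ge2$, and $K$ is a convex body in $\R^n$, that is, a compact
convex set with interior points. If $0$ is one of them, the polar body is
$$
K^\circ=\{y\in\R^n:\ \langle z,y\rangle\le1\ \text{ for all } z\in K\}.
$$
For an interior point $w$ put $K^w=(K-w)^\circ$. The volume $|K^w|$ is smallest
when $w$ is the Santal\'o point $s(K)$, and $|K||K^{s(K)}|$ is the volume
product of $K$. Ellipsoids maximize it \cite{S}. Mahler's conjecture \cite{Ma}
says that simplices minimize it, and that cubes do so among centrally symmetric
bodies. Bourgain and Milman \cite{BM} proved this up to a factor exponential in
$n$, and proofs of both forms of the conjecture have been announced in the
recent preprints \cite{O1,O2}. We do not use these results. They identify the
global minima, while our subject is local minima in the Hausdorff metric.

Stancu \cite{St} showed that there is no local minimum at a $C^2$ body with
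everywhere positive curvature. Reisner, Sch\"utt and Werner \cite{RSW} showed
that one point of positive generalized curvature is enough; this is Theorem
\ref{main} below. Gordon and Meyer \cite{GM} also prove this theorem, together
with an analogue for convex functions (we know their work only from its
abstract). Harrell, Henrot and Lamboley \cite{HHL} gave a proof by the second
variation, which needs an open piece of the boundary of class $C^2$.

From \cite{RSW} we take the idea of cutting off a cap, adding a cone, and
playing these two operations against each other. The proof there puts $K$ into
a normal position, approximates it by ellipsoids, determines the curvature of
$K^\circ$, and then applies asymptotic formulas from earlier papers for the
volumes removed and added. We dispense with all four steps. We show directly
that less volume is added than removed, under a hypothesis that reads the same
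for $K$ and for $K^\circ$. Apart from elementary convexity, the only tool is a
change of variables.

\vskip 3mm
We recall the definition of generalized curvature used in \cite{RSW}. Suppose
that $K$ has a unique outer unit normal $N(x)$ at $x\in\partial K$, and rotate
so that $N(x)=-e_n$. Near $x$ the boundary consists of the points
$x+(\xi,f(\xi))$, where $f\geq 0$ is a convex function on a neighborhood of $0$
in $\R^{n-1}$ and $f(0)=0$. The generalized Gau{\ss} curvature exists at $x$ if
there is a matrix $A$ such that
\begin{equation}\label{hess}
df(\xi)=A\xi+o(\|\xi\|)\qquad\text{as }\xi\to0,
\end{equation}
uniformly over all subgradients $df(\xi)$ of $f$ at $\xi$. This Hesse matrix
$A$ is symmetric and positive semidefinite, and the curvature is $\det A$. So
the curvature is nonzero exactly when $A$ is positive definite.

\vskip 3mm
Let $0$ be an interior point of $K$. We call $(z,y)\in K\times K^\circ$ a
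\emph{contact pair} if $\langle z,y\rangle=1$. Then $z\in\partial K$, and $y$
is an outer normal vector at $z$. Fix a contact pair $(x,u)$ and put
$$
\alpha=\alpha(z)=1-\langle z,u\rangle,\qquad
\beta=\beta(y)=1-\langle x,y\rangle .
$$
For a contact pair $(z,y)$ both numbers are nonnegative. Up to normalization,
$\alpha$ is the distance from $z$ to a supporting hyperplane at $x$, and
$\beta$ is the distance from $x$ to a supporting hyperplane at $z$. For $0<t<1$
we define
$$
K_t^-=\{z\in K:\ \langle z,u\rangle\le1-t\},\qquad
K_t^+=\co\Big[K,\frac{x}{1-t}\Big],
$$
where $\co$ denotes the convex hull. If $K=-K$, we also use
$$
\widetilde K_t^-=\{z\in K:\ |\langle z,u\rangle|\le1-t\},\qquad
\widetilde K_t^+=\co\Big[K,\pm\frac{x}{1-t}\Big].
$$
For $K^\circ$ the same constructions are made with the contact pair $(u,x)$.
Polarity turns convex hulls into intersections and conversely, so
\begin{equation}\label{polar}
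(K_t^\pm)^\circ=(K^\circ)_t^\mp,\qquad
(\widetilde K_t^\pm)^\circ=\widetilde{(K^\circ)}{}_t^\mp .
\end{equation}
Finally, $a_+$ stands for $\max\{a,0\}$.

\section{The main theorem}

\begin{thm}[Reisner, Sch\"utt, Werner]\label{main}
If the generalized Gau{\ss} curvature of a convex body $K\subset\R^n$ exists
and is nonzero at some boundary point, then $K$ is not a local minimizer of the
volume product $|K||K^{s(K)}|$.

If in addition $K=-K$, then $K$ is not a local minimizer of $|K||K^\circ|$
among the $0$-symmetric convex bodies.
\end{thm}

The theorem will follow from this inequality.

\begin{prop}\label{prop}
Let $0$ be an interior point of $K$, and let $(x,u)$ be a contact pair such
that the generalized Gau{\ss} curvature at $x$ exists and is nonzero. Then for
all sufficiently small $t>0$
$$
|K_t^-|\,|(K_t^-)^\circ|\cdot|K_t^+|\,|(K_t^+)^\circ|
<\big(|K|\,|K^\circ|\big)^2 .
$$
If $K=-K$, the same holds with $\widetilde K_t^\pm$ in place of $K_t^\pm$.
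\end{prop}

We need two lemmas. Curvature is used only in the first.

\begin{lemma}\label{sym}
Under the assumptions of Proposition \ref{prop}, for every $\lambda>1$ there is
$\delta>0$ such that all contact pairs with $\min\{\alpha,\beta\}<\delta$
satisfy
$$
\alpha\le\lambda\beta\qquad\text{and}\qquad\beta\le\lambda\alpha .
$$
\end{lemma}

\noindent{\bf Proof.}
Take $f$ and $A$ as in (\ref{hess}), so that $u=(0,-c_0)$ with $c_0>0$.
Integrating (\ref{hess}) along $[0,\xi]$ gives
$f(\xi)=\frac12\langle A\xi,\xi\rangle+o(\|\xi\|^2)$. A contact pair with $z$
close to $x$ has the form
$$
z=x+(\xi,f(\xi)),\qquad y=c\,(df(\xi),-1),
$$
and $\langle z,y\rangle=1=\langle x,u\rangle$ shows that $c\to c_0$ as
$\xi\to0$. Hence
$$
\alpha=\langle x-z,u\rangle=c_0f(\xi),\qquad
\beta=\langle z-x,y\rangle=c\,\big(\langle df(\xi),\xi\rangle-f(\xi)\big).
$$
As $A$ is positive definite, both are
$(1+o(1))\frac{c_0}2\langle A\xi,\xi\rangle$. This gives the two inequalities
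when $z$ is close enough to $x$.

The set of contact pairs is compact, so it remains to check that
$\min\{\alpha,\beta\}=0$ forces $z=x$. If $\beta=0$, then $y$ is an outer
normal at $x$, so $y=u$ and $\alpha=0$. If $\alpha=0$, then the segment $[x,z]$
lies in $K$ and in the tangent hyperplane at $x$. Since $f(\xi)>0$ for small
$\xi\ne0$, this means that $z=x$.
$\Box$

\begin{lemma}\label{hat}
Let $K$ be a convex body with $0$ in its interior and let $(x,u)$ be a contact
pair. Let $\delta>0$ and $\lambda>1$ with $\lambda^{n-1}<n$. Suppose that
$\alpha\le\lambda\beta$ for all contact pairs with $\beta<\delta$. Then for all
sufficiently small $t>0$
$$
|K_t^+\setminus K|<|K\setminus K_t^-| .
$$
\end{lemma}

\noindent{\bf Proof.}
Let $S$ be the surface measure on $\partial K$. For $S$-almost every $z$ the
normal $N(z)$ is unique, and $y=N(z)/\langle z,N(z)\rangle$ forms a contact
pair with $z$. In this way $\alpha$ and $\beta$ become functions on
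$\partial K$. Put $d\sigma=\langle z,N(z)\rangle\,dS$.

For $w\in\R^n$, the Lipschitz map $(z,r)\mapsto w+r(z-w)$ on
$\partial K\times(0,1]$ has Jacobian $r^{n-1}|\langle z-w,N(z)\rangle|$. By the
area formula \cite[Section 3.3]{EG}, the integral of the Jacobian over a Borel
set is at least the volume of its image, with equality if the map is injective.
We use this twice.

First take $w=x/(1-t)$. Every point of $K_t^+\setminus K$ lies on a segment
$[w,z]$ that meets $K$ only at $z$. If the normal at such a $z$ is unique, then
$\langle w-z,N(z)\rangle\ge0$. Since $\langle w-z,y\rangle=(t-\beta)/(1-t)$, we
get
\begin{equation}\label{up}
|K_t^+\setminus K|\le\frac1n\int_{\partial K}\langle w-z,N(z)\rangle_+\,dS
=\frac1{n(1-t)}\int_{\partial K}(t-\beta)_+\,d\sigma .
\end{equation}
(The first integral is familiar from the theory of illumination bodies
\cite{W}.)

Next take $w=0$, for which the map is injective. For $0<s<1$ let $C(s)$ be the
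cap $K\setminus K_s^-=\{z\in K:\alpha(z)<s\}$. If $z\in\partial K$ and
$1-s+\alpha(z)<r\le1$, then $\langle rz,u\rangle\ge r-\alpha(z)>1-s$, so
$rz\in C(s)$. These $r$ exceed $1-s$ and fill an interval of length
$(s-\alpha(z))_+$. Therefore
\begin{equation}\label{low}
|C(s)|\ge(1-s)^{n-1}\int_{\partial K}(s-\alpha)_+\,d\sigma .
\end{equation}

Now let $t<\min\{\delta,1/\lambda\}$. The hypothesis gives
$(t-\beta)_+\le\lambda^{-1}(\lambda t-\alpha)_+$. Also, the homothety with
center $x$ and ratio $1/\lambda$ maps $C(\lambda t)$ into $C(t)$. So (\ref{up})
and (\ref{low}), with $s=\lambda t$, yield
$$
|K_t^+\setminus K|\le\frac{|C(\lambda t)|}{n\lambda(1-\lambda t)^n}
\le\frac{\lambda^{n-1}}{n(1-\lambda t)^n}\,|C(t)| .
$$
Here $|C(t)|>0$, and the factor in front of it is less than $1$ for small $t$.
$\Box$

\vskip 4mm
\noindent{\bf Proof of Proposition \ref{prop}.}
Fix $\lambda>1$ with $\lambda^{n-1}<n$. The contact pairs of $K^\circ$ are
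those of $K$ in reverse order, and passing from $K$ and $(x,u)$ to $K^\circ$
and $(u,x)$ interchanges $\alpha$ and $\beta$. By Lemma \ref{sym}, Lemma
\ref{hat} therefore applies to both $K$ and $K^\circ$. Write
$a=|K\setminus K_t^-|$ and $b=|K_t^+\setminus K|$. For small $t$ we have $b<a$,
so
$$
|K_t^-|\,|K_t^+|=(|K|-a)(|K|+b)<|K|^2 .
$$
In the same way $|(K^\circ)_t^-|\,|(K^\circ)_t^+|<|K^\circ|^2$. Multiply the
two inequalities and use (\ref{polar}).

Let $K=-K$. The two opposite caps are disjoint, so
$|\widetilde K_t^-|=|K|-2a$. The segment between $\pm x/(1-t)$ passes through
$0\in K$, so each of its points lies in $K_t^+$ or in $-K_t^+$. Both sets are
convex and contain $K$. Hence $\widetilde K_t^+=K_t^+\cup(-K_t^+)$, and
$$
|\widetilde K_t^-|\,|\widetilde K_t^+|\le(|K|-2a)(|K|+2b)<|K|^2 .
$$
The same holds for $K^\circ$, and we multiply as before.
$\Box$

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{main}.}
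Translate $K$ so that $s(K)=0$. Let $x$ be the point of nonzero curvature and
$u=N(x)/\langle x,N(x)\rangle$. By Proposition \ref{prop}, for every small $t$
one of the two bodies $L=K_t^\pm$ satisfies
$$
|L|\,|L^{s(L)}|\le|L|\,|L^\circ|<|K|\,|K^\circ| .
$$
Since $(1-t)K\subseteq L\subseteq(1-t)^{-1}K$, these bodies converge to $K$ as
$t\to0$. If $K=-K$, use the $0$-symmetric bodies $L=\widetilde K_t^\pm$, which
satisfy the same inclusions.
$\Box$

\vskip 4mm
\noindent{\bf Remark.}
The conclusion of Lemma \ref{sym} was needed for only one $\lambda$ with
$\lambda^{n-1}<n$, so the argument reaches some points that Theorem \ref{main}
does not cover. Suppose that near $0$ the function $f$ is positively
homogeneous of degree $m>1$, and positive except at $0$. Then
$\langle df(\xi),\xi\rangle=mf(\xi)$, and the proof of Lemma \ref{sym} gives
$\beta/\alpha\to m-1$. Hence both conclusions of the theorem hold whenever
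$$
n^{-1}<(m-1)^{n-1}<n .
$$
This includes $f(\xi)=\|\xi\|^m$ with $m$ slightly larger than $2$, where the
curvature is $0$. It also includes $f(\xi)=\max_i\xi_i^2$ for $n\ge3$, where
the curvature does not exist. Points of the latter kind are treated in
\cite{ZZ} for a different functional, by a different method.

\end{document}
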